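# A short proof of efficient mean estimation under mean-shift contamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diakonikolas, Iakovidis, Kane and Pittas showed that the mean of a $d$-dimensional Gaussian can be estimated to any accuracy $\varepsilon$ under 49% mean-shift contamination, with $\tilde O(d/\varepsilon^{2+o(1)}+2^{O(1/\varepsilon^2)})$ samples and in sample-polynomial time. We give a short, self-contained proof. Adding *imaginary* Gaussian noise to the data gives unbiased estimates of Cauchy-weighted moments of the unobserved centers, and one loop built on these moments solves the problem. The proof uses no robust-estimation subroutine, no brute-force search, no nets and no matrix concentration. Its only tail bounds are those of Markov and Chebyshev. It also gives the optimal sample complexity $O(d/\varepsilon^4)+2^{O(1/\varepsilon^2)}$, which implies the original bound.

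## 1. Introduction

We observe samples
$$x_j=c_j+g_j\in\mathbb R^d,\qquad g_j\sim N(0,I_d),\qquad \Pr(c_j=\mu)\ge 0.51,$$
where all the $c_j$ and $g_j$ are independent. The laws of the centers $c_j$ are otherwise arbitrary and may depend on $j$. The goal is to estimate $\mu$.

This includes the mean-shift model of [1, Definition 1.1] for every $\alpha\le0.49$. There $c_j=\mu$ with probability $1-\alpha$, and otherwise $c_j$ is a point $z_j$ fixed in advance by an adversary.

### Previous results

In one dimension, $2^{\Theta(1/\varepsilon^2)}$ samples are necessary and sufficient for error $\varepsilon$ (Kotekal and Gao [2]; see also Li [3]). The high-dimensional result is the following.

**Theorem A** (Diakonikolas, Iakovidis, Kane and Pittas [1, Theorem 1.2]). *In the mean-shift model with $\alpha\le 0.49$, there is an algorithm that, given $\varepsilon\in(0,1)$, draws $n=\tilde O(d/\varepsilon^{2+o(1)}+2^{O(1/\varepsilon^2)})$ samples, runs in time $\mathrm{poly}(n,d)$, and outputs $\hat\mu$ with $\|\hat\mu-\mu\|\le\varepsilon$ with probability at least $0.99$.*

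To our knowledge, the proof in [1] is the only one so far. Later work treats more general models but does not recover Theorem A:

- The Fourier estimator of [4] handles general base distributions. For Gaussians it uses $\tilde O(d\,e^{O(1/\varepsilon^2)})$ samples and searches nets of size exponential in $d$.
- The sparse Fourier method of [5] needs $2^{O(d/\varepsilon^2)}$ samples for Gaussians (see the comparison in [4]).
- The algorithm of [6] allows unknown covariance and takes quasi-polynomial time.

### What is new

We prove the following from first principles.

**Theorem 1.** *There is a randomized algorithm that, given $\varepsilon\in(0,1)$, draws*
$$n=O(d/\varepsilon^4)+2^{O(1/\varepsilon^2)}$$
*samples, runs in time $O(nd^2)$, and outputs $\hat\mu$ with $\|\hat\mu-\mu\|\le\varepsilon$ with probability at least $0.99$. It needs neither $\alpha$ nor any bound on $\mu$ or the outliers.*

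**Theorem 1 implies Theorem A in full.** Considering the cases $\varepsilon^{-2}\le\ln d$ and $d<e^{1/\varepsilon^2}$ separately gives
$$\frac d{\varepsilon^4}\le\frac{d\ln d}{\varepsilon^2}+e^{3/\varepsilon^2}.\tag{1}$$
Hence $n=O(d\log d/\varepsilon^2)+2^{O(1/\varepsilon^2)}$.

The main contribution is the simpler proof, given in Sections 2–4.

| Task | Proof in [1] | This proof |
|---|---|---|
| Initialization | Cited high-dimensional robust mean estimator | Coordinatewise median |
| Dimension reduction | Two phases, each with its own concentration lemma | One rule, run down to dimension $0$ |
| Sampling error | Truncation, three-term decomposition, nets, scalar and matrix Bernstein | One variance computation |
| Final step | Cited univariate estimator on an exponential net, then a linear program | None |

### The idea

We maintain an estimate $\theta$, a subspace $V$ of dimension $k$ that is still to be handled, and a bound $r$ on the error within $V$. Suppose we could see the centers. Project each $c_j-\theta$ onto $V$, and give the resulting vector $m$ the Cauchy weight $2/(1+\|m\|^2/r^2)$. Two moves are then available.

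- **Shrink.** Moving $\theta$ by the weighted first moment reduces $r$ by a constant factor, because the inliers are a majority.
- **Halve.** The weighted second moment has trace $O(r^2)$. On the bottom half of its eigenvectors, $\theta$ already has error $O(r/\sqrt k)$, so these directions can be removed from $V$.

We cannot see the centers, but adding imaginary noise cancels the real noise in expectation. After a 0.2% change to the weight, this costs a factor $e^{O(\sqrt k/r^2)}$ in variance. We keep $r\approx\varepsilon k^{1/3}$. The halving errors $\varepsilon k^{-1/6}$ are then summable. The variance factor is bounded when $k$ is large, and it is only $e^{O(1/\varepsilon^2)}$ even at $k=1$. This is why no separate low-dimensional estimator is needed.

**Credit.** Halving the dimension by keeping top eigenvectors goes back to Lai, Rao and Vempala [7]. Using a weighted second moment of small trace for this problem is the idea of [1]. Unbiased estimation of entire functions of a Gaussian mean, and its implementation by imaginary noise, come from the measurement-error literature [8, 9]. The shrink move is a gradient step for the classical Cauchy M-estimator. The new ingredients are the weight and its moment bound (Lemma 2), and a halving analysis that needs only second moments (Lemma 5).

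**Conventions.** We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$. For $z\in\mathbb C^k$, we write $z^\top z=\sum_l z_l^2$ (without conjugation) and $\|z\|^2=\sum_l|z_l|^2$. Arithmetic, elementary functions and Gaussian sampling have unit cost, and a $k\times k$ symmetric eigendecomposition costs $O(k^3)$. Constants are not optimized.

## 2. The weight

Define
$$W(s)=\frac{2}{1+s^2}\left(1-\frac{\cos 7s}{\cosh 7}\right).$$
The second factor vanishes at $s=\pm i$ and cancels the poles of the first. So $W$ is an even entire function. Since $\cosh 7>500$, we have $1.996\le(1+s^2)W(s)\le2.004$ for real $s$.

Fix $k\ge1$ and $r>0$, and set
$$w(z)=W\!\left(\sqrt{z^\top z}\,/\,r\right)\quad(z\in\mathbb C^k),\qquad K=\exp\!\left(4000\sqrt k/r^2\right).$$
Because $W$ is even, the choice of square root does not matter and $w$ is entire. For real $m\in\mathbb R^k$,
$$0<w(m)\le2.004,\qquad w(m)\|m\|\le1.002\,r,\qquad w(m)\|m\|^2\le3r^2,\tag{2}$$
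$$w(m)\ge0.998\quad\text{if }\|m\|\le r.\tag{3}$$

We also need to know how fast $W$ grows off the real line:
$$|W(s)|\lesssim e^{9|s-t|}\,W(t)\qquad(s\in\mathbb C,\ t\ge0).\tag{4}$$
Indeed, $|W(s)|\lesssim e^{7|\operatorname{Im}s|}/(1+|s|)^2$, by the formula for $|s|\ge2$ and by continuity for $|s|\le2$. Now (4) follows from $|\operatorname{Im}s|\le|s-t|$, from $1+t\le(1+|s|)e^{|s-t|}$, and from $(1+t)^{-2}\le W(t)$.

Let $\xi=g+ih$, where $g,h\sim N(0,I_k)$ are independent. The law of $\xi$ is invariant under real orthogonal maps and under multiplication by $e^{i\phi}$.

**Lemma 2** (imaginary noise). *Let $m\in\mathbb R^k$ and $\zeta=m+\xi$. Then:*

*(a) $(\mathbb E|w(\zeta)|^4)^{1/2}\lesssim K\,w(m)^2$.*

*(b) $\mathbb E[w(\zeta)p(\zeta)]=w(m)p(m)$ for every polynomial $p$.*

*Proof.* (a) By orthogonal invariance, assume $m=(a,0,\dots,0)$ with $a=\|m\|$. Then
$$\zeta^\top\zeta=(a+\xi_1)^2+Q,\qquad Q=\sum_{l\ge2}\xi_l^2 .$$
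The distances from $a+\xi_1$ to the two square roots of $\zeta^\top\zeta$ have product $|Q|$. So one of the roots lies within
$$Z=|\xi_1|+\sqrt{|Q|}$$
of $a$. By (4), $|w(\zeta)|\lesssim e^{9Z/r}w(m)$.

We show that $Z$ is of order $k^{1/4}$. We have $\operatorname{Im}Q=2\sum_{l\ge2}g_lh_l$, and $\mathbb Ee^{\lambda g_lh_l}=(1-\lambda^2)^{-1/2}$ for $|\lambda|<1$. Hence
$$\mathbb E\,e^{\pm\operatorname{Im}Q/(4\sqrt k)}=\Big(1-\frac1{4k}\Big)^{-(k-1)/2}\le(3/4)^{-1/2}.$$
The same holds for $\operatorname{Re}Q$, since multiplying $\xi$ by $e^{i\pi/4}$ multiplies $Q$ by $i$. Also $\mathbb Ee^{|\xi_1|^2/4}=2$. Since $Z^2\le6\max(|\xi_1|^2,|\operatorname{Re}Q|,|\operatorname{Im}Q|)$, these bounds give $\mathbb Ee^{Z^2/(24\sqrt k)}\lesssim1$. By the AM–GM inequality,
$$\frac{36Z}{r}\le\frac{Z^2}{24\sqrt k}+\frac{7776\sqrt k}{r^2}.$$
Therefore $\mathbb E|w(\zeta)|^4\lesssim w(m)^4\,\mathbb Ee^{36Z/r}\lesssim K^2w(m)^4$.

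(b) The function $F=wp$ is entire, and $F(\zeta)$ is integrable by (a) and Cauchy–Schwarz. By phase invariance, Fubini's theorem, and the mean value property of $\lambda\mapsto F(m+\lambda\xi)$,
$$\mathbb EF(m+\xi)=\mathbb E\,\frac1{2\pi}\int_0^{2\pi}F(m+e^{i\phi}\xi)\,d\phi=F(m).\qquad\blacksquare$$

## 3. One batch of samples

Throughout this section, fix $\sigma>0$, an integer $N\ge K(k+r^2)/\sigma^2$, and a vector $v\in\mathbb R^k$ with $\|v\|\le r$. In the algorithm, $v$ will be the current error.

Let $m_1,\dots,m_N$ be random vectors in $\mathbb R^k$ with $\Pr(m_j=v)\ge0.51$. Let $\xi_1,\dots,\xi_N$ be copies of $\xi$, with all $2N$ vectors independent. From $\zeta_j=m_j+\xi_j$ form
$$\hat b=\operatorname{Re}\frac1N\sum_jw(\zeta_j)\,\zeta_j,\qquad \hat A=\operatorname{Re}\frac1N\sum_jw(\zeta_j)\,\zeta_j\zeta_j^\top.\tag{5}$$
These estimate the deterministic quantities
$$b=\frac1N\sum_j\mathbb E[w(m_j)\,m_j],\qquad A=\frac1N\sum_j\mathbb E[w(m_j)\,m_jm_j^\top],$$
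which are finite by (2).

**Lemma 3** (variance). *For every fixed $u\in\mathbb R^k$,*
$$\mathbb E\|\hat b-b\|^2\lesssim\sigma^2,\qquad \mathbb E\|(\hat A-A)u\|^2\lesssim\sigma^2\,u^\top(A+I)u.$$

*Proof.* Fix $m$ and let $\zeta=m+\xi$. Gaussian moments give $(\mathbb E|\zeta^\top u|^8)^{1/4}\lesssim\langle m,u\rangle^2+\|u\|^2$. Summing over coordinates with the triangle inequality in $L^4$ gives $(\mathbb E\|\zeta\|^8)^{1/4}\lesssim\|m\|^2+k$.

Let $Y=1$ or $Y=\zeta^\top u$. By Hölder's inequality and Lemma 2(a),
$$\mathbb E\|w(\zeta)\,\zeta\,Y\|^2\lesssim K\,w(m)^2\,(\|m\|^2+k)\,(\mathbb E|Y|^8)^{1/4}\lesssim N\sigma^2\,w(m)\,(\mathbb E|Y|^8)^{1/4}.$$
The last step uses $w(m)(\|m\|^2+k)\le3(r^2+k)$, which follows from (2). The right side is $\lesssim N\sigma^2$ for $Y=1$. It is $\lesssim N\sigma^2\big(w(m)\langle m,u\rangle^2+\|u\|^2\big)$ for $Y=\zeta^\top u$.

By Lemma 2(b), applied conditionally on each $m_j$, we have $\mathbb E\hat b=b$ and $\mathbb E\hat Au=Au$. Both estimators are averages of $N$ independent vectors. So each has variance at most $N^{-2}$ times the sum of the second moments of these vectors. Averaging the bounds above over $m=m_j$ and summing over $j$ proves the lemma. $\blacksquare$

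**Lemma 4** (shrinking). $\Pr\big(\|v-\hat b\|>0.99\,r\big)\lesssim\sigma^2/r^2$.

*Proof.* Split off mass $0.51$ at $v$ from the law of each $m_j$. By (2), this gives $b=0.51\,w(v)v+0.49\,y$ with $\|y\|\le1.002\,r$. By (2) and (3), $0.998\le w(v)\le2.004$. Therefore
$$\|v-b\|\le|1-0.51\,w(v)|\,r+0.49\|y\|\le(0.49102+0.49098)\,r=0.982\,r.$$
By Lemma 3 and Chebyshev's inequality, $\Pr(\|\hat b-b\|>0.008\,r)\lesssim\sigma^2/r^2$. $\blacksquare$

**Lemma 5** (halving). *Suppose $\sigma\le1$. Let $q_1,\dots,q_k$ be orthonormal eigenvectors of $\hat A$, in decreasing order of the absolute values of their eigenvalues. Let $P$ be the orthogonal projection onto the span of the last $\lceil k/2\rceil$ of them. Then*
$$\mathbb E\|Pv\|^2\lesssim\sigma+r^2/k.$$

*Proof.* Put $\eta=\sigma+r^2/k$, $M=A+\eta I$ and $\Delta=\hat A-A$. By (2) and (3),
$$A\succeq\tfrac12vv^\top,\qquad \operatorname{tr}A\le3r^2\le3\eta k.$$
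Since $\sigma\le\min(1,\eta)$, Lemma 3 gives
$$\mathbb E\|\Delta u\|^2\lesssim\eta\,u^\top Mu\quad\text{for every fixed }u.\tag{6}$$

*The discarded eigenvalues are small.* Summing (6) over the standard basis gives $\mathbb E\|\Delta\|_F^2\lesssim\eta\operatorname{tr}M\lesssim\eta^2k$. Let $\lambda=\|P\hat A\|_{\rm op}$. At least $k/2$ eigenvalues of $\hat A$ have absolute value at least $\lambda$, so
$$\frac k2\,\lambda\le\sum_l|q_l^\top\hat Aq_l|\le\operatorname{tr}A+\sqrt k\,\|\Delta\|_F.$$
Hence $\mathbb E\lambda^2\lesssim\eta^2$.

*One test vector suffices.* Take the deterministic vector $u=M^{-1}v$. Then
$$\langle u,v\rangle=u^\top Mu\ge u^\top Au\ge\tfrac12\langle u,v\rangle^2 .$$
So $u^\top Mu\le2$, and therefore $\|u\|^2\le2/\eta$. Since $v=Mu=\hat Au+\eta u-\Delta u$,
$$\|Pv\|\le(\lambda+\eta)\|u\|+\|\Delta u\|.$$
Squaring, taking expectations and using (6) gives $\mathbb E\|Pv\|^2\lesssim\eta$. $\blacksquare$

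## 4. The algorithm and the proof of Theorem 1

Let $\delta=c\varepsilon$, where $c\in(0,1)$ is a small absolute constant chosen below. Write $\Pi_V$ for the orthogonal projection onto $V$. In each round we identify $V$ with $\mathbb R^k$ through an orthonormal basis.

> **Start.** Let $\theta$ be the coordinatewise median of $\lceil d/\delta\rceil$ samples. Set $r=3\sqrt d$ and $V=\mathbb R^d$.
>
> **While $k=\dim V\ge1$, run a round:**
>
> 1. Set $\sigma=\delta r/d^{1/3}$ and $N=\lceil K(k+r^2)/\sigma^2\rceil$. Draw $N$ fresh samples $x_j$ and independent $h_j\sim N(0,I_d)$. Compute $\hat b$ and $\hat A$ by (5) from $\zeta_j=\Pi_V(x_j-\theta+ih_j)$.
> 2. If $r>\delta k^{1/3}$, *shrink*: set $\theta\leftarrow\theta+\hat b$ and $r\leftarrow0.99\,r$.
> 3. Otherwise, *halve*: replace $V$ by the span of the $\lfloor k/2\rfloor$ eigenvectors of $\hat A$ whose eigenvalues are largest in absolute value.
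>
> **Output** $\hat\mu=\theta$.

**The schedule.** The sequence of pairs $(k,r)$, and hence of batch sizes, does not depend on the data. Every round has
$$r\ge0.99\,\delta k^{1/3},\tag{7}$$
because this holds at the start and both moves preserve it. In particular $r\ge0.99\,\delta$, so the number $T$ of rounds satisfies
$$T\lesssim\ln(2d/\delta)\lesssim d^{1/12}/\delta.\tag{8}$$

**The invariant.** Call a round *good* if $v=\Pi_V(\mu-\theta)$ satisfies $\|v\|\le r$ at its start. This depends only on the past. Conditionally on the past, a good round is in the setting of Section 3, with $m_j=\Pi_V(c_j-\theta)$ and $\xi_j=\Pi_V(g_j+ih_j)$.

Each coordinate of a sample is within $3$ of the same coordinate of $\mu$ with probability at least $0.51\cdot0.997>0.508$. If this happens for more than half of the initial samples, the median is also within $3$. By Chebyshev's inequality, this fails for a given coordinate with probability $\lesssim\delta/d$. So the first round is good except with probability $\lesssim\delta$.

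Halving preserves the invariant, since it only makes $V$ smaller. By Lemma 4, shrinking preserves it except with conditional probability $\lesssim\sigma^2/r^2=\delta^2/d^{2/3}$. Let $G$ be the event that all rounds are good. By (8),
$$\Pr(G^c)\lesssim\delta+T\delta^2/d^{2/3}\lesssim\delta.$$

**The error.** Index the halving rounds by their dimensions $k=d,\lfloor d/2\rfloor,\dots,1$. Let $U_k$ be the subspace discarded in that round, and let $\theta_k$ be the estimate at that time. The spaces $U_k$ are mutually orthogonal and span $\mathbb R^d$. After $U_k$ is discarded, every update of $\theta$ is orthogonal to it. Hence
$$\|\mu-\hat\mu\|^2=\sum_k\|\Pi_{U_k}(\mu-\theta_k)\|^2 .$$

In a halving round $r\le\delta k^{1/3}$, so $\sigma\le\delta^2(k/d)^{1/3}\le1$ and $r^2/k\le\delta^2k^{-1/3}$. In each term, bound $\mathbf 1_G$ by the indicator that this round is good, and apply Lemma 5 conditionally on the past. This gives
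$$\mathbb E\big[\mathbf 1_G\|\mu-\hat\mu\|^2\big]\lesssim\delta^2\sum_k\Big((k/d)^{1/3}+k^{-1/3}\Big)\lesssim\delta^2,$$
because successive values of $k$ differ by a factor of at least $2$. By Markov's inequality,
$$\Pr(\|\hat\mu-\mu\|>\varepsilon)\lesssim\delta+\delta^2/\varepsilon^2\le c+c^2 .$$
The implied constant does not depend on $c$. So the failure probability is at most $0.01$ once $c$ is small enough.

**The number of samples.** A round uses $N\le2K(1+k/r^2)\,d^{2/3}/\delta^2$ samples. By (7),
$$\sqrt k/r^2\le2\delta^{-2}k^{-1/6},\qquad k/r^2\le2\delta^{-2}k^{1/3}.$$

- *Rounds with $k\ge\delta^{-12}$.* Here $K\lesssim1$. For fixed $k$, the values of $k/r^2$ form a geometric progression, with sum $\lesssim\delta^{-2}k^{1/3}$. Summing over $k$ and using (8), these rounds use $\lesssim(T+\delta^{-2}d^{1/3})\,d^{2/3}/\delta^2\lesssim d/\delta^4$ samples.
- *Rounds with $k<\delta^{-12}$.* Here $N\le d^{2/3}e^{O(1/\delta^2)}$. By (8), these rounds use at most $d^{3/4}e^{O(1/\delta^2)}\le d+e^{O(1/\delta^2)}$ samples. The last step uses $xy\le x^{4/3}+y^4$.

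Adding the initial $\lceil d/\delta\rceil$ samples gives $n=O(d/\varepsilon^4)+2^{O(1/\varepsilon^2)}$.

**The running time.** Each sample costs $O(d^2)$ operations. The eigendecompositions and basis updates cost $O(\sum_kdk^2)=O(d^3)$ in total, and $n\ge d$. So the running time is $O(nd^2)$.

This proves Theorem 1, and by (1) it proves Theorem A. $\blacksquare$

*Remark.* Exact eigenvectors are not needed. Lemma 5 uses only the bound of Lemma 3, and that bound survives any symmetric perturbation of $\hat A$ of operator norm at most $\sigma$. An eigensolver with backward error $1/\mathrm{poly}(d/\varepsilon)$ therefore suffices.

## 5. The sample bound is optimal

This section is not needed for Theorem A. The term $2^{\Omega(1/\varepsilon^2)}$ is necessary already for $d=1$ [2, 4]. The term $d/\varepsilon^4$ is also necessary. It reflects the known $(d/n)^{1/4}$ rate for two-component Gaussian mixtures (see [10]), and we include the standard argument for our setting.

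**Proposition 6.** *Let $d\ge2$ and $\varepsilon\le1/8$. Any estimator that achieves error $\varepsilon$ with probability $0.99$ in the mean-shift model with $\alpha=1/3$ needs $n\gtrsim d/\varepsilon^4$ samples.*

*Proof.* Let $S$ be a maximal subset of the ball of radius $4\varepsilon$ about $0$ whose pairwise distances exceed $2\varepsilon$. Comparing volumes gives $|S|\ge2^d$. For $\mu\in S$ let
$$P_\mu=\tfrac23N(\mu,I)+\tfrac13N(-2\mu,I).$$
The random center $m$ of this mixture has mean $0$ and norm at most $8\varepsilon\le1$. Let $m'$ be an independent copy. Using $e^x\le1+x+x^2$ for $|x|\le1$,
$$\mathrm{KL}(P_\mu\,\|\,N(0,I))\le\chi^2(P_\mu\,\|\,N(0,I))=\mathbb Ee^{\langle m,m'\rangle}-1\le\mathbb E\langle m,m'\rangle^2\le(8\varepsilon)^4 .$$
An $\varepsilon$-accurate estimate identifies $\mu\in S$. Fano's inequality then gives $n(8\varepsilon)^4\ge(0.99\,d-1)\ln2$. $\blacksquare$

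Thus Theorem 1 is optimal up to the constant factor in its first term and the constant in the exponent of its second. There is no conflict with Theorem A: by (1), the extra factor $\varepsilon^{-2}$ is absorbed there by the logarithms or by the exponential term.
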